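\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tr}[1]{\underline{#1}}
\newcommand{\Proof}{\noindent{\it Proof:} }
\newcommand{\qed}{\hspace*{\fill}\rule{2mm}{2mm}\medskip}
\begin{document}

\title{\bf Partial Ordering of Gauge Orbit Types\\ for $\SU n$ in Arbitrary Dimension,\\ and a Reconstruction Theorem}
\author{Claude}
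\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The partial ordering of the gauge orbit types of an $\SU n$-theory, together with its direct successors and predecessors, is determined in every space-time dimension $d\geq2$. It is given by equations in the monoid of vector bundles and one equation for determinants. For $d\leq4$ these are the equations of Rudolph, Schmidt and Volobuev. For $d\geq5$ no criterion in terms of characteristic classes exists. Conversely, for large $n$ the abstract partially ordered set determines the monoid. In even dimension $d\geq4$ it does so for $n\geq 3d/2$, and this bound is optimal. For $d=4$ and $n\geq6$ the partially ordered sets are classified up to isomorphism. In particular, they determine a simply connected space-time and its bundle up to homeomorphism.
\end{abstract}

\section{Introduction}

Kondracki and Rogulski \cite{KoRo} showed that the space of connections modulo gauge transformations is stratified by orbit types. The natural partial ordering of the types records which strata lie in the closure of which. For gauge group $\SU n$ and space-time dimension $d\leq4$, Rudolph, Schmidt and Volobuev labelled the types by characteristic classes \cite{RSV1}. They then expressed the ordering by equations for these classes, and generated direct successors and predecessors by splitting and merging \cite[Thms.~3.4, 5.7, 6.2]{RSV2}. Hertsch, Rudolph and Schmidt \cite{HRS} classified the types for the other classical groups over simply connected four-manifolds, leaving the ordering aside. All of this relies on the cohomological classification of bundles in low dimension.

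The present paper removes the bound on the dimension from the theorems of \cite{RSV2} and proves a converse. In every dimension, the ordering is characterized by equations in the monoid $V(M)$ of complex vector bundles over space-time $M$, together with an equation for determinants (Theorem \ref{Tpo}). For $d\leq6$ the equations of \cite{RSV2} remain valid unless the larger type has a block of rank two. On the other hand, for $d\geq5$ and $n\geq3$ the ordering cannot be expressed by characteristic classes, in any generalized cohomology theory (Proposition \ref{Pnogo}).

One may still hope for a description by some invariant coarser than $V(M)$. The converse, which is the main work of the paper, rules this out. If $n$ is large enough, the set of orbit types determines $n$, the monoid $V(M)$ and the class of the gauge bundle in it (Theorem \ref{Trec}). Here only the abstract partial ordering is given, without stabilizers or other labels. In even dimension $d\geq4$ the exact threshold is $n=3d/2$. For $d=4$ and $n\geq6$ this decides precisely when two gauge theories have isomorphic Hasse diagrams (Theorem \ref{Tfour}).

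Inclusion matrices, splitting, merging and the factorization argument of Section \ref{Ssuc} are taken from \cite{RSV2}. The same operations order the representation types of Le Bruyn and Procesi \cite{LBP}; see also \cite{KuRe}. A reconstruction theorem of similar spirit, for the poset of commutative subalgebras of a finite-dimensional $C^\ast$-algebra, is due to Lindenhovius \cite{Lin}.

In Section \ref{Sclass} the orbit types are labelled by vector bundles. The ordering is characterized in Section \ref{Spo}, and direct successors and predecessors are found in Section \ref{Ssuc}. Section \ref{Srec} contains the reconstruction theorem and the example showing its sharpness. Finally, Section \ref{Sfour} treats four-dimensional space-times.

\section{Classification of Gauge Orbit Types}\label{Sclass}

All manifolds are smooth, closed, connected, orientable and of dimension at least $2$. Let $P$ be a principal $\SU n$-bundle over $M$ and let $d=\dim M$. Let $E$ be the associated Hermitian vector bundle and $\omega$ the unit section of $\det E$ defined by $P$. We write $\OT(P)$ for the set of conjugacy classes, in the group of gauge transformations, of stabilizers of connections of a sufficiently high Sobolev class. We put $\tau\leq\tau'$ iff a representative of $\tau$ contains a representative of $\tau'$.

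A {\it Howe subgroup} is the centralizer of a subset. A reduction $Q$ of $P$ to a Howe subgroup is {\it holonomy-induced} iff it arises from a connected reduction by extending the structure group to its double centralizer. Let $J=(\bfk,\bfm)$ be a pair of sequences of $r$ positive integers with $\sum k_im_i=n$. Denote by $\SU J$ the group of matrices $\bigoplus_i D_i\otimes 1_{m_i}$ of determinant one, where $D_i\in\U k_i$.

\begin{Proposition}\label{Pred}
For $d\geq2$, $\OT(P)$ is isomorphic to the set of holonomy-induced reductions of $P$ to Howe subgroups, taken modulo isomorphy and the action of $\SU n$, and ordered by inclusion. The Howe subgroups of $\SU n$ are the conjugates of the groups $\SU J$.
\end{Proposition}
\Proof See \cite[Thm.~3.3, Lemma 4.1]{RSV1} and \cite[Prop.~2.1]{RSV2}. \qed

Every reduction to $\SU J$ is holonomy-induced \cite[Thm.~6.2]{RSV1}, and this does not depend on $d$. Indeed, the $\CC^{k_i}$ are irreducible and pairwise inequivalent representations of the identity component of $\SU J$. (For two factors with $k_i=k_j=1$, note that $\sum_l k_lm_lt_l=0$ does not imply $t_i=t_j$.) Thus, the identity component spans the algebra $\bigoplus\mathrm{M}_{k_i}(\CC)$ and has the same centralizer as $\SU J$. Any connected component of the reduction can therefore serve as the connected reduction.

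Passing to associated vector bundles, a reduction of $P$ to $\SU J$ is, up to isomorphy, the same as a {\it label}
$$
L=\left(F_1^{m_1}|\cdots|F_r^{m_r};\,\theta\right).
$$
Here the {\it block} $F_i$ is a Hermitian vector bundle of rank $k_i$, the number $m_i$ is its {\it multiplicity}, and $\theta$ is a unit section of $\bigotimes(\det F_i)^{m_i}$ such that $\left(\bigoplus F_i^{\oplus m_i},\theta\right)\cong(E,\omega)$. An isomorphism of labels is a family of unitary isomorphisms of the blocks which carries one section to the other. Homotopic sections give isomorphic labels, as one sees by multiplying $F_1$ by a scalar function. In particular, signs caused by reordering summands do not matter. Let $\tau_L$ be the orbit type of $L$. We put
$$
r(L)=r\,,\qquad N(L)=\sum m_i\,,\qquad \kappa(L)=\sum k_i\,.
$$

Let $V(M)$ be the monoid of isomorphism classes of complex vector bundles under direct sum, written additively. Let $V_k(M)$ be its part of rank $k$, and $\tr k$ the trivial bundle of rank $k$. Call $F$ {\it stable} iff $2\rk F\geq d$. We use the following standard fact \cite[Ch.~9, \S1]{Hus}.
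\begin{itemize}
\item[(S)] For $2k\geq d$, $V_k(M)$ maps bijectively onto the set of elements of rank $k$ of $K(M)$.
\end{itemize}
Identify $H^1(M,\ZZ)$ with the homotopy classes of maps $M\to\U1$. Let $D(F)\subseteq H^1(M,\ZZ)$ be the subgroup formed by the determinants of unitary automorphisms of $F$, and put $D(L)=\sum m_iD(F_i)$.

\begin{Lemma}\label{LD}
If $F$ is stable or a line bundle, then $D(F)=H^1(M,\ZZ)$.
\end{Lemma}
\Proof This is clear for line bundles. Let $F$ be stable of rank $k$ and let $u:M\to\U1$. The fibre of the sphere bundle of $F\oplus\tr1$ is $2k$-connected, so its sections $(0,1)$ and $(0,u)$ are homotopic. By homotopy lifting, the automorphism $\mathrm{id}\oplus u$ is homotopic to one that fixes $(0,1)$. The latter has the form $a\oplus\mathrm{id}$, and $\det a$ is homotopic to $u$. \qed

\section{Characterization of the Partial Ordering}\label{Spo}

Let $L$, $L'$ be labels. Let $\Delta$ be an $(r'\times r)$-matrix of nonnegative integers without zero rows such that $\bfm=\bfm'\Delta$. Denote by $\Delta_\ast L$ the label with blocks $\bigoplus_iF_i^{\oplus\Delta_{ji}}$, multiplicities $m'_j$ and section $\theta$.

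Suppose that these blocks are isomorphic to the $F_j'$. A choice of unitary isomorphisms carries $\theta$ to $u\,\theta'$ for some $u:M\to\U1$. Other choices change the class of $u$ by precisely the elements of $D(L')$. Hence, $u$ defines a class
$$
\delta_\Delta(L,L')\in H^1(M,\ZZ)/D(L')\,,
$$
which vanishes iff $\Delta_\ast L\cong L'$.

\begin{Theorem}\label{Tpo}
Let $d\geq2$. Then $\tau_L\leq\tau_{L'}$ if and only if there is a matrix $\Delta$ of nonnegative integers such that
\begin{eqnarray}
\bfm&=&\bfm'\Delta\,,\label{Gm}\\
F_j'&=&\textstyle\sum_i\Delta_{ji}F_i\quad\mbox{in }V(M),\quad j=1,\dots,r'\,,\label{GF}\\
\delta_\Delta(L,L')&=&0\,.\label{Gd}
\end{eqnarray}
Moreover, $\tau_L=\tau_{L'}$ if and only if $\Delta$ can be taken to be a permutation matrix.
\end{Theorem}
\Proof By Proposition \ref{Pred}, $\tau_L\leq\tau_{L'}$ iff there is $T\in\SU n$ with the following two properties: $T^{-1}\SU J\,T\subseteq\SU J'$, and conjugation by $T$ extends the $\SU J$-bundle $L$ to a bundle isomorphic to $L'$.

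A matrix $T$ with the first property defines a unital $\ast$-homomorphism $\bigoplus\mathrm M_{k_i}(\CC)\to\bigoplus\mathrm M_{k'_j}(\CC)$. Let $\Delta_{ji}$ be the multiplicity of $\CC^{k_i}$ in $\CC^{k_j'}$. By \cite[Lemma 3.1]{RSV2}, which concerns only the groups, the matrices so obtained are exactly the solutions of (\ref{Gm}) and $\Delta\bfk=\bfk'$. The homomorphism is conjugate to the block diagonal one defined by $\Delta$. The conjugating element lies in $\prod\U k_j'$ and can be rescaled to lie in $\SU J'$. Hence, the extended bundle is $\Delta_\ast L$. It is isomorphic to $L'$ iff (\ref{GF}) and (\ref{Gd}) hold. As (\ref{GF}) implies $\Delta\bfk=\bfk'$, the first assertion follows.

Finally, $N(\Delta_\ast L)\leq N(L)$ with equality iff all row sums of $\Delta$ are $1$, and $\kappa(\Delta_\ast L)\geq\kappa(L)$ with equality iff all column sums are $1$. This gives the second assertion. \qed

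From now on we identify a label with its type. By Lemma \ref{LD}, a type which has a stable block of multiplicity one is determined by its blocks and multiplicities.

Let $g$ be the greatest common divisor of the $m_i$. The $g$th roots of $\theta$ in $\lambda=\bigotimes(\det F_i)^{m_i/g}$ form a principal $\ZZ_g$-bundle. Its class $\xi\in H^1(M,\ZZ_g)$ is the class so denoted in \cite{RSV2}. Equation (\ref{Gm}) implies that $g'$ divides $g$. Let $\varrho_{gg'}$ be reduction modulo $g'$.

\begin{Corollary}\label{Cpo}
Assume that every $F_j'$ is stable or a line bundle.

{\rm(a)} Equation {\rm(\ref{GF})} may be read in $K(M)$, and {\rm(\ref{Gd})} may be replaced by $\xi'=\varrho_{gg'}(\xi)$.

{\rm(b)} Assume in addition that, for all $p\geq 1$, the torsion of $H^{2p}(M,\ZZ)$ has order prime to $(p-1)!$. Then {\rm(\ref{GF})} may be replaced by $\Delta\bfk=\bfk'$ and $c(F_j')=\prod_ic(F_i)^{\Delta_{ji}}$, where $c$ is the total Chern class.
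\end{Corollary}
\Proof (a) Stable bundles and line bundles are determined by their classes in $K(M)$. By Lemma \ref{LD}, $D(L')=g'H^1(M,\ZZ)$. Raising roots to the power $g/g'$ shows that $\Delta_\ast L$ has the class $\varrho_{gg'}(\xi)$. Multiplying $\theta'$ by $u$ adds the class of $u$ modulo $g'$ to $\xi'$, up to sign. So $\varrho_{gg'}(\xi)-\xi'$ is the image of $\pm\delta_\Delta(L,L')$ under the injective map $H^1(M,\ZZ)/g'H^1(M,\ZZ)\to H^1(M,\ZZ_{g'})$.

(b) Under this assumption on the torsion, a stable bundle whose Chern classes vanish is trivial \cite{Pet}. Apply this to a bundle representing the difference of the two sides of (\ref{GF}) in $\tK(M)$. \qed

For $d\leq4$ both assumptions are automatic, and we recover \cite[Thm.~3.4]{RSV2}. For $d=5,6$ they hold whenever no $k_j'$ equals $2$.

\subsection*{Example: Dimension Five}

A bundle of rank two satisfies the Wu formula $\mathrm{Sq}^2c_2=c_1c_2$ modulo $2$. Consequently:
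\begin{itemize}
\item[(W)] If $X$ is $\Sph^2$ or $\Sph^1\times\Sph^1$, no bundle of rank two over $X\times\Sph^4$ has both $c_1$ odd on $X$ and $c_2$ odd on $\Sph^4$.
\end{itemize}

First, (\ref{Gd}) is in general stronger than the condition on $\xi$. Let $M=\Sph^1\times\Sph^4$, let $F$ be the pull-back of the bundle of rank two over $\Sph^4$ with $c_2=1$, and let $E=2F$. Scalar automorphisms show that $D(F)\supseteq2\ZZ$. Clutching with an automorphism of odd determinant class would contradict (W), so $D(F)=2\ZZ$. (This is closely related to the fate of the $\SU2$-anomaly in $\U2$-theories, cf.~\cite{DL}.) As $E$ is stable, every $\theta$ gives a label. The interchange of two equal blocks has constant determinant. Hence, there are two incomparable types with blocks $F|F$, although $g=1$ and so $\xi=0$ for both.

Second, no further characteristic classes can repair the cohomological criterion.

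\begin{Proposition}\label{Pnogo}
Let $d\geq5$, $n\geq3$, and let $P$ be the trivial bundle over $M=\Sph^5\times(\Sph^1)^{d-5}$. There are incomparable types $L$, $L'$ with the same $J$ whose classifying maps $M\to\B\SU J$ induce the same homomorphism in every generalized cohomology theory.
\end{Proposition}
\Proof By (W), the Whitehead product of the generators of $\pi_2(\B\U2)$ and $\pi_4(\B\U2)$ is not zero; this is a case of a result of Bott \cite{Bott}. So it generates $\pi_5(\B\U2)=\ZZ_2$. Let $G$ be the corresponding bundle, pulled back to $M$.

Let $J=((2,n-2),(1,1))$. Extend $G$ to an $\SU J$-bundle $L$ by means of $A\mapsto A\oplus(\det A)^{-1}\oplus1_{n-3}$, and let $L'$ be the trivial $\SU J$-bundle. Since $\pi_4(\SU n)=0$, both are reductions of $P$. Their blocks are $G|\tr{n-2}$ and $\tr2|\tr{n-2}$. As $G$ is nontrivial, they are incomparable by Theorem \ref{Tpo}. The classifying map of $L$ factors through a Whitehead product, so its suspension is null-homotopic. That of $L'$ is constant. \qed

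A criterion involving only $J$, $J'$ and characteristic classes thus cannot distinguish the false relation $L\leq L'$ from the true relation $L'\leq L'$.

\section{Direct Successors and Direct Predecessors}\label{Ssuc}

Consider the following operations on a label. In both of them $\theta$ is kept.

\medskip\noindent{\it Splitting:} Replace $F^{m}$ by $F^a|F^b$, where $a+b=m$ and $a,b\geq1$.

\noindent{\it Merging:} Replace $F^m|G^m$ by $(F+G)^m$.

\medskip\noindent An {\it inverse splitting} identifies two blocks by any unitary isomorphism and adds their multiplicities. An {\it inverse merging} uses any orthogonal decomposition of a block into two nonzero subbundles. Again, $\theta$ is carried along.

\begin{Theorem}\label{Tsuc}
Let $d\geq2$. The direct successors of a type are the types obtained from it by one splitting or one merging. Its direct predecessors are those obtained by one inverse splitting or one inverse merging.
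\end{Theorem}
\Proof Let $L'=\Delta_\ast L$, where $\Delta$ is not a permutation matrix. We argue as in \cite[Lemma 5.5]{RSV2}. If the $i$th column has sum at least $2$, choose $j$ with $\Delta_{ji}>0$ and split $m_i$ into $m_i-m_j'$ and $m_j'$. Let $\Delta'$ arise from $\Delta$ by writing that column as the sum of two columns, the second being the $j$th unit vector. Otherwise, all columns are unit vectors and two of them coincide. The corresponding multiplicities are then equal. Merge these two blocks and let $\Delta'$ arise by deleting one of the two columns. In both cases the new label $L^\circ$ satisfies $L'=\Delta'_\ast L^\circ$.

A splitting preserves $N$ and raises $\kappa$, and a merging preserves $\kappa$ and lowers $N$. So the process terminates, and every strict relation is a chain of operations. In particular, every direct successor arises by one operation.

Conversely, let $L^\circ$ arise from $L$ by a splitting. Any chain of operations from $L$ to $L^\circ$ preserves $N$ and hence consists of splittings. Each of them raises $r$ by one, so the chain has length one. For a merging, use $\kappa$ in place of $N$. The assertion on predecessors is the same statement read backwards. \qed

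The greatest element of $\OT(P)$ is the type with the single block $E$. The {\it depth} $\dep L$ is the maximal length of a chain from $L$ to this element.

\begin{Corollary}\label{Cdep}
{\rm(a)} $\dep L=2N(L)-r(L)-1$.

{\rm(b)} Two operations on $L$ give the same type iff they remove the same blocks and insert the same blocks, up to isomorphy and with the same multiplicities.
\end{Corollary}
\Proof (a) A splitting lowers $2N-r-1$ by $1$, and a merging of blocks of multiplicity $m$ lowers it by $2m-1$. Every type except the greatest admits a splitting or a merging with $m=1$.

(b) No block is both removed and inserted with the same multiplicity. So the result of an operation determines what was removed and what was inserted. Conversely, the interchange of two isomorphic blocks of equal multiplicity has constant determinant and thus preserves the label. \qed

\section{Reconstruction from the Partial Ordering}\label{Srec}

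In this section $s\geq2$ is an integer, $M$ and $M'$ have dimension at most $2s$, and $P$, $P'$ are bundles over them with groups $\SU n$, $\SU n'$, where $n,n'\geq3s$. Their vector bundles are $E$, $E'$. We are given an isomorphism of partially ordered sets
$$
\varphi:\OT(P)\longrightarrow\OT(P')\,.
$$
We abbreviate $V_k=V_k(M)$ and omit $\theta$ from the notation.

A type is {\it multiplicity-free} iff all $m_i$ equal $1$. Multiplicity-free types with two, three and four blocks are called {\it pairs}, {\it triples} and {\it quadruples}. The blocks of a pair are its {\it sides}. Pairs and triples have a block of rank at least $s$, so they are determined by their blocks. By (S), for every $F$ with $0<\rk F\leq n-s$ there is a unique $F^c$ with $F+F^c=E$. We write $[F]$ for the pair $F|F^c$.

\subsection{Recognition of Multiplicities}

\begin{Lemma}\label{LrN}
The isomorphism $\varphi$ preserves $r$ and $N$.
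\end{Lemma}
\Proof Depth and the number of direct successors are defined by the ordering. We first characterize the types $F^2$ and $F^2|R$ in these terms, using Theorem \ref{Tsuc} and Corollary \ref{Cdep}.

The types of depth $2$ with only one direct successor are those of the forms $F^2$ and $A|A|A$. The direct predecessors of the former have depth $5$. The latter has a direct predecessor $A^2|A$ of depth $3$.

The types of depth $3$ with only one direct successor are those of the forms $F^2|R$ and $A|A|A|A$. For such a type $\tau$, let $S(\tau)$ be the set of its direct predecessors which have depth $4$ and exactly two direct successors. Consider the property
\begin{itemize}
\item[$(\ast)$] $S(\tau)$ is nonempty, and every direct successor of a member of $S(\tau)$ has only one direct successor.
\end{itemize}
Let $\tau=A|A|A|A$. A direct predecessor $A|A|A|B|C$ has at least three direct successors. So $S(\tau)$ consists of the direct predecessors $A^2|A|A$. Their direct successors are $\tau$ and $A^2|2A$, and $(\ast)$ holds.

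Let $\tau=F^2|R$. Then $S(\tau)$ consists of the direct predecessors $F^2|R_1|R_2$. The successor $F|F|R_1|R_2$ has only one direct successor just when $R_1=R_2=F$. So $(\ast)$ implies that $R$ has a decomposition, and that all of its decompositions equal $F+F$. But then $\rk R=n/2>s$, so that $R$ has the summand $\tr1$ by (S), whereas $\rk F=n/4>1$. Hence, $(\ast)$ fails.

Now, by (\ref{Gm}), a type has some $m_i\geq2$ iff it lies below, or equals, a type $F^2$ or $F^2|R$. Thus, $\varphi$ preserves multiplicity-free types. The largest depth of a multiplicity-free type $\geq L$ is $N(L)-1$, attained by complete splitting. So $\varphi$ preserves $N$ and, by Corollary \ref{Cdep}(a), also $r$. \qed

\subsection{Doubled Blocks}

A {\it double} is a type with $r=2$ and $N=3$, that is, of the form $F^2|R$. Let $W$ be the set of $F\neq0$ in $V(M)$ with $2\rk F\leq n-s$. It contains $V_1,\dots,V_s$. For $F\in W$ there is exactly one double $\pi_F=F^2|(2F)^c$ with doubled block $F$. By Lemma \ref{LrN} we can define $f:W\to V(M')$ by
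$$
\varphi(\pi_F)=f(F)^2|R'\,.
$$
Note that $2\rk f(F)<n'$. Put $\ell=f(\tr1)$.

\begin{Lemma}\label{Lf}
{\rm(a)} If $F,G\neq0$ and $F+G\in W$, then $f(F+G)=f(F)+f(G)$.

{\rm(b)} We have $n'\leq n+s-1$, and $\ell$ is a line bundle.

{\rm(c)} For $F\in W$, $\{\varphi[F],\varphi[2F]\}=\{C_1,C_2\}$, where $C_1$ has the side $f(F)$ and $C_2$ has the side $2f(F)$.

{\rm(d)} For $j=1,2$, the pair $\varphi[\,\tr j\,]$ has the side $j\ell$.
\end{Lemma}
\Proof (a) Let $\sigma=F^2|G^2|(2F+2G)^c$. Among the types with $r=3$ and $N=5$, those with multiplicities $(2,2,1)$ are the ones having a direct successor with $N=3$. So $\varphi\sigma=A^2|B^2|R'$. That successor is unique. It is $\pi_{F+G}$ for $\sigma$, and $(A+B)^2|R'$ for $\varphi\sigma$. Hence, $f(F+G)=A+B$. The other doubles above $\sigma$ are $\pi_F$ and $\pi_G$, and the other doubles above $\varphi\sigma$ have the doubled blocks $A$ and $B$. So $\{f(F),f(G)\}=\{A,B\}$.

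(b) By (S), $\tr{n'-s}$ is a summand of $E'$. So $N$ takes the value $n'-s+1$ on $\OT(P')$, while $N\leq n$ on $\OT(P)$. Next, let $q=\lfloor(n-s)/2\rfloor$. Then $f(\tr q)=q\ell$, whence $2q\rk\ell\leq n'-1\leq n+s-2$. Since $2q\geq2s$ and $2q\geq n-s-1$, we have $4q\geq n+s-1$. Therefore, $\rk\ell=1$.

(c) The pairs above a double $F^2|R$ are $F|(F+R)$ and $2F|R$.

(d) By (c) for $F=\tr2$, the pair $\varphi[\,\tr2\,]$ has the side $2\ell$ or $4\ell$. As $n'\geq6$, it has no side of rank one. Now apply (c) to $F=\tr1$. \qed

By (S), $V_s$ is a torsor under $\tK(M)$. A map $h:V_s\to K(M')$ is {\it affine} iff $h(x+u)-h(x)=\psi(u)$ for a homomorphism $\psi$ on $\tK(M)$. A bounded homomorphism to $\ZZ$ vanishes. So an affine map whose values have bounded rank has values of constant rank.

\begin{Lemma}\label{Lext}
Suppose that $f$ induces an affine map $V_s\to K(M')$. Then $f$ extends to a rank-preserving homomorphism of monoids $\Phi:V(M)\to V(M')$.
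\end{Lemma}
\Proof Let $\psi$ be the linear part. As $f(\tr s)=s\ell$, the map $f$ has constant rank $s$ on $V_s$. Define a rank-preserving homomorphism $\Phi_K:K(M)\to K(M')$ by $\Phi_K(\tr1)=\ell$ and $\Phi_K=\psi$ on $\tK(M)$. Then $f(x)$ has the class $\Phi_K(x)$ for $x\in V_s$. Any $F\in W$ can be brought into $V_s$ by adding or removing copies of $\tr1$. So, by Lemma \ref{Lf}(a), $f(F)$ has the class $\Phi_K(F)$.

For $0<\rk F\leq s$ put $\Phi(F)=f(F)$. For $\rk F\geq s$ let $\Phi(F)$ be the unique bundle of class $\Phi_K(F)$. Sums of rank at most $s$ are preserved by Lemma \ref{Lf}(a), and all other sums by (S). \qed

\subsection{Triples and Quadruples}

Let $L$ be a triple or a quadruple. The types $\geq L$ are the types $L_\rho$ obtained by merging the blocks according to a partition $\rho$ of $\{1,\dots,r\}$. Call $L$ {\it independent} iff the $2^{r-1}-1$ pairs $L_\rho$ are distinct. A triple is independent iff its blocks are pairwise non-isomorphic.

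If $L$ is independent, $\rho\mapsto L_\rho$ is an isomorphism from the partition lattice onto the set of types $\geq L$. Indeed, $\rho$ is the common refinement of the two-part partitions above it, and these can be read off from the pairs above $L_\rho$. By Lemma \ref{LrN} and a count of pairs, $\varphi L$ is also independent. Every automorphism of the partition lattice on three or four elements comes from a unique permutation. Hence, $\varphi$ induces a {\it correspondence of blocks} between $L$ and $\varphi L$ which is compatible with merging. In particular, if $\rk F\leq n-s$, the block corresponding to a block $F$ is a side of $\varphi[F]$.

\begin{Lemma}\label{Lh}
Let $\tK(M)$ be infinite and $n=3s+j$ with $0\leq j\leq2$. There is an affine map $h:V_s\to K(M')$ of constant rank $s'$, where $1\leq s'\leq n'/3$, with the following properties.

{\rm(a)} For $x\in V_s$, the pair $\varphi[x]$ has a side of class $h(x)$.

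{\rm(b)} For $x\in V_s$, the pair $\varphi[2x]$ has a side of class $2h(x)$.

{\rm(c)} If $x,y,z\in V_s$ and $x+y+z+\tr j=E$, then $h(x)+h(y)+h(z)+j\ell=E'$ in $K(M')$.
\end{Lemma}
\Proof Since $\tK(M)$ is finitely generated, it has an element $t$ of infinite order. Fix $w\in V_j$. We consider types $x|y|z|w$ with $x,y,z\in V_s$, where $w=0$ is omitted if $j=0$.

{\it Step 1.} Let $x\neq w$ and $x+y+z+w=E$. We claim that
\begin{equation}\label{Ggen}
x\,|\,y+pt\,|\,z-pt\,|\,w\quad\mbox{is independent for all large }p\,.
\end{equation}
For $j=0$ this is clear. For $j>0$, the triple $\tau_x=x|w|(x+w)^c$ has blocks of ranks $s$, $j$, $2s$, and $x\neq w$. So it is independent. This accounts for three distinct pairs, which do not depend on $p$. The other four pairs separate $y+pt$ from $z-pt$. Their sides containing $y+pt$ have distinct classes, because $0$, $x$, $w$, $x+w$ have distinct classes. For large $p$, these sides differ from all sides containing $z-pt$ and from the sides of the first three pairs. This proves (\ref{Ggen}).

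{\it Step 2.} We assign to each $x\in V_s$ with $x\neq w$ a side $x'$ of $\varphi[x]$.

For $j>0$, let $x'$ and $w'_x$ be the blocks of $\varphi\tau_x$ corresponding to $x$ and $w$. An independent quadruple $x|y|z|w$ lies below $\tau_x$, $\tau_y$ and $\tau_z$. By compatibility with merging, $w'_x=w'_y=w'_z$ and
\begin{equation}\label{Gsum}
x'+y'+z'+w'_z=E'\,.
\end{equation}

For $j=0$, choose an independent triple $x|y|z$ and let $x'$ be the block corresponding to $x$. This does not depend on the choice. Otherwise, two distinct triples with ranks $(s,s,s)$ would have images $A|B_1|B_2$ and $A_1|A_2|B$, where $\varphi[x]=A|B$, $A=A_1+A_2$ and $B=B_1+B_2$. Both images lie above a quadruple $A_1|A_2|B_1|B_2$. So the two original triples lie above a common quadruple. This quadruple has two blocks of rank $s$ and two smaller ones, and only the merging of the smaller ones gives ranks $(s,s,s)$. This is a contradiction. Thus, (\ref{Gsum}) also holds for independent triples, with $w_z'=0$.

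{\it Step 3.} Let $u\in\tK(M)$ and let $x$, $x+u$ be different from $w$. Put $y=\tr s+pt$ and define $z$ by $x+u+y+z+w=E$. For large $p$, both $x+u|y|z|w$ and $x|y+u|z|w$ are independent. Subtracting the two equations (\ref{Gsum}) yields
$$
(x+u)'-x'=(y+u)'-y'\quad\mbox{in }K(M')\,.
$$
The right hand side does not involve $x$. Hence, the left hand side is a function $\psi(u)$ of $u$ alone. Choosing $x$ such that $x$, $x+u$, $x+u+v$ all differ from $w$, we see that $\psi(u+v)=\psi(u)+\psi(v)$. So there is an affine map $h$ such that $x'$ has the class $h(x)$ for all $x\neq w$. Its rank is bounded, hence equal to a constant $s'$, and $3s'\leq n'$ by (\ref{Gsum}).

If $j<s$, the condition $x\neq w$ is void and (a) is proved. If $j=s$, repeat the construction with a second $w$. Outside two points, both affine maps give the class of the smaller side of $\varphi[x]$. Since $V_s$ is infinite, they coincide. So $h$ does not depend on $w$, and (a) holds for all $x$.

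{\it Step 4.} For large $p$, the triple $x+pt\,|\,x-pt\,|\,(2x)^c$ is independent. The blocks corresponding to $x\pm pt$ have rank $s'$ or $n'-s'$, and the sum of their ranks is less than $n'$. So they have the classes $h(x\pm pt)$. Merging them gives a side of $\varphi[2x]$ of class $2h(x)$. This proves (b).

Since $h$ is affine, it suffices to prove (c) for one choice of $x,y,z$. Apply (\ref{Gsum}) with $w=\tr j$. For $j>0$, $w'_z$ is a side of $\varphi[\,\tr j\,]$ of rank $n'-3s'<n'-j$. By Lemma \ref{Lf}(d), it equals $j\ell$. \qed

\begin{Lemma}\label{Lfh}
In the situation of Lemma {\rm\ref{Lh}}, $f(x)$ has the class $h(x)$ for all $x\in V_s$.
\end{Lemma}
\Proof Let $a=h(x)$ and let $b$ be the class of $f(x)$. We compare Lemma \ref{Lf}(c) with Lemma \ref{Lh}(a),(b). If $\varphi[x]=C_1$, then $b\in\{a,E'-a\}$, and $2\rk b<n'$ gives $b=a$. Otherwise, $\varphi[x]=C_2$ and $\varphi[2x]=C_1$, so that
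$$
b\in\{2a,\,E'-2a\}\,,\qquad 2b\in\{a,\,E'-a\}\,.
$$
The four cases give $3a=0$, $E'=5a$, $2E'=5a$ and $E'=3a$. The first and the third are excluded by $1\leq s'\leq n'/3$. In the fourth, $b=a$. Thus, $b=a$ unless $b=2a$ and $n'=5s'$.

For $x=\tr s$ we have $\rk b=s$, and the exception would give $n'=5s/2<3s$. Hence, $s'=s$. For any other $x$, the exception would now give $n'=5s$. But $n'\leq n+s-1\leq4s+1<5s$ by Lemma \ref{Lf}(b). \qed

\subsection{The Reconstruction Theorem}

\begin{Theorem}\label{Trec}
Let $s\geq2$ and $\dim M,\dim M'\leq2s$. Assume one of the following.

{\rm(A)} $n,n'\geq3s$, and $\tK(M)$, $\tK(M')$ are infinite. The latter holds whenever both dimensions are even.

{\rm(B)} $n,n'\geq5s+6$.

\noindent If $\OT(P)$ and $\OT(P')$ are isomorphic as partially ordered sets, then $n=n'$ and there is a rank-preserving isomorphism of monoids $V(M)\to V(M')$ which carries $E$ to $E'$. If $H^1(M,\ZZ)$ and $H^1(M',\ZZ)$ vanish, the converse is also true.
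\end{Theorem}
\Proof In even dimension, $\tK(M)$ is infinite by the Chern character, because $H^d(M,\QQ)\neq0$.

(A) We may assume $n\leq n'$. Replacing $s$ by $\lfloor n/3\rfloor$ preserves the hypotheses. Lemmas \ref{Lh}, \ref{Lfh} and \ref{Lext} then provide a rank-preserving homomorphism $\Phi$ extending $f$. By Lemma \ref{Lh}(c) and (S), $\Phi(E)=E'$.

(B) Here $V_{2s}\subseteq W$. By Lemma \ref{Lf}(a), $f(x)+f(y)$ depends only on $x+y$ for $x,y\in V_s$. So $f$ is affine on $V_s$, and Lemma \ref{Lext} provides $\Phi$. It remains to show that $\Phi(E)=E'$.

Since $n-5s\geq6$, we can write $n=2k+3l$ with $k,l\geq s$ and $k\neq l$. Let $e=E-\tr n\in\tK(M)$. Let $F$ and $G$ be the bundles of classes $\tr k-e$ and $\tr l+e$. Then $E=2F+3G$ and $F+G\in W$. Let $\sigma$ be a type $F^2|G^3$. There are three doubles above it, namely $\pi_F$, $\pi_G$ and $\pi_{F+G}$. A type $A^4|R'$ lies below at most two doubles. So Lemma \ref{LrN} gives $\varphi\sigma=A^2|B^3$, and a comparison of the doubles gives $\{A,B\}=\{f(F),f(G)\}$. The only type with $r=2$ and $N=4$ above $\sigma$ is $G^3|2F$, and the only double above that is $\pi_G$. The same reasoning for $\varphi\sigma$ shows $B=f(G)$. Hence, $E'=2f(F)+3f(G)=\Phi(E)$.

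In both cases $n=n'$ follows. So the construction also applies to $\varphi^{-1}$ and yields $\Phi':V(M')\to V(M)$. For $0<\rk F\leq s$ we have $\varphi(\pi_F)=\pi_{\Phi(F)}$, whence $\Phi'\Phi(F)=F$. These bundles generate $V(M)$ by (S). Thus, $\Phi'\Phi$ is the identity, and by symmetry so is $\Phi\Phi'$.

If $H^1(M,\ZZ)=0$, then $\theta$ is unique up to homotopy and (\ref{Gd}) is void. The converse then follows from Theorem \ref{Tpo}. \qed

\subsection{Example: Spheres}\label{SSsph}

We show that the bound $3s$ in (A) cannot be lowered, for any $s\geq2$. Let $M=\Sph^{2s}$ and $s\leq n<3s$. Here $\tK(M)=\ZZ$, and we call $F-\tr{\rk F}$ the {\it charge} of $F$. The charge is detected by $c_s$, so it vanishes in ranks below $s$. Let $E_a$ be the $\SU n$-bundle of charge $a$. A rank-preserving automorphism of $V(M)$ fixes the only line bundle $\tr1$ and acts on charges by a sign. So it cannot carry $E_1$ to $E_3$.

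Nevertheless, $E_1$ and $E_3$ have isomorphic sets of orbit types. The involutions $a\mapsto1-a$ and $a\mapsto3-a$ of $\ZZ$ have no fixed points. Hence, there is a bijection $\gamma$ of $\ZZ$ with $\gamma(0)=0$ and $\gamma(1-a)=3-\gamma(a)$. Let $\Gamma$ be the bijection of $V(M)$ which is the identity in ranks below $s$ and changes the charge from $a$ to $\gamma(a)$ in all other ranks.

Since $n<3s$, at most two summands in a decomposition of $E_1$ have nonzero charge. Either there is one, of charge $1$, or there are two, of charges $a$ and $1-a$. In both cases, $\Gamma$ commutes with forming any partial sum of the decomposition. The same is true of $\Gamma^{-1}$ and the decompositions of $E_3$. By Theorem \ref{Tpo}, $\Gamma$ induces an isomorphism of the partially ordered sets.

\section{Example: Four-Dimensional Space-Times}\label{Sfour}

Let $M$ and $M'$ be oriented four-manifolds. Write $x\cdot y$ for the intersection form on $H^2(M,\ZZ)$, and let $c$, $c'$ be the second Chern numbers of $P$, $P'$. Call $E$ {\it divisible} iff $E=gF$ for some $g\geq2$ and some bundle $F$.

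\begin{Theorem}\label{Tfour}
Let $n,n'\geq6$. Then $\OT(P)\cong\OT(P')$ if and only if the following three conditions hold.

{\rm(a)} $n=n'$.

{\rm(b)} There are a sign $\varepsilon$ and an isomorphism $\alpha:H^2(M,\ZZ)\to H^2(M',\ZZ)$ such that $c'=\varepsilon c$ and $\alpha x\cdot\alpha y=\varepsilon\,x\cdot y$ for all $x,y$.

{\rm(c)} If $E$ is divisible, then $b_1(M)=b_1(M')$.
\end{Theorem}
\Proof Bundles over $M$ are classified by the rank, $c_1$ and $c_2$. The only constraint in positive rank is $c_2=0$ for line bundles. Using the coordinates $(k,x,t)=(\rk,c_1,\frac12c_1\cdot c_1-c_2)$, we identify $K(M)$ with the additive group of all $(k,x,t)$ such that $t-\frac12x\cdot x\in\ZZ$. Then $V(M)$ consists of $0$, the line bundles $(1,x,\frac12x\cdot x)$ and all elements with $k\geq2$. Moreover, $E=(n,0,-c)$, and the torsion subgroup of $K(M)$ is that of $H^2(M,\ZZ)$.

First, we show that (a) and (b) together are equivalent to the existence of a rank-preserving isomorphism $\Phi:V(M)\to V(M')$ with $\Phi(E)=E'$. Given (a) and (b), take $\Phi(k,x,t)=(k,\alpha x,\varepsilon t)$.

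Conversely, extend a given $\Phi$ to the $K$-groups. It identifies the torsion subgroups and shows $b_2(M)=b_2(M')$. So we may work modulo torsion. Let $z=(0,0,1)$. If $b_2=0$, then $\Phi(\tr1)=\tr1$ and $\Phi(z)=\pm z'$, whence $c'=\pm c$. If $b_2>0$, consider the nondegenerate quadratic form
$$
Q(k,x,t)=x\cdot x-2kt
$$
on $K(M)\otimes\QQ$, and its analogue $Q'$. The form $Q'\circ\Phi$ vanishes on all line bundles. Substitute $k=1$, $t=\frac12x\cdot x$ into a general quadratic form and compare the terms of degrees $4,3,2,1,0$ in $x$. This shows $Q'\circ\Phi=\varepsilon Q$ for some $\varepsilon\in\QQ$, and $\varepsilon\neq0$ by nondegeneracy. The primitive vector $z$ spans the radical of $Q$ on the subgroup $k=0$. So $\Phi(z)=\pm z'$. Pairing with $z$ gives minus the rank, whence $\varepsilon=\pm1$. The subgroup $k=0$, divided by $\ZZ z$, is the intersection lattice, and $\Phi$ multiplies its form by $\varepsilon$. Finally, $Q(E)=2nc$ gives $c'=\varepsilon c$. This proves (b).

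Next, we describe the role of $\xi$. By \cite[Prop.~2.5, Thm.~2.6]{RSV2}, the types with given blocks and multiplicities correspond to the solutions of $\beta_g(\xi)=c_1(\lambda)$, where $\beta_g$ is the Bockstein homomorphism. Solutions exist because $g\,c_1(\lambda)=0$. Choose a splitting $H_1(M,\ZZ)=\mathrm{Tors}\oplus\ZZ^{b_1}$ and write $\xi=(\xi_0,\eta)$ accordingly. Then $\xi_0$ is determined by the blocks and multiplicities, and $\eta\in\ZZ_g^{b_1}$ is arbitrary. Given (\ref{Gm}) and (\ref{GF}), the labels $\Delta_\ast L$ and $L'$ have the same $\xi_0$. So, by Corollary \ref{Cpo}, (\ref{Gd}) reduces to $\eta'=\eta\bmod g'$. Hence, $\OT(P)$ is determined by $V(M)$, $E$ and $b_1$. If $E$ is not divisible, then always $g=1$, and $b_1$ does not enter. This proves sufficiency.

For necessity, Theorem \ref{Trec}(A) with $s=2$ gives $\Phi$, hence (a) and (b). Suppose that $E=gF$ has $\nu>0$ solutions $F$ for some $g\geq2$. The number $\nu$ is finite and is preserved by $\Phi$. There are $\nu g^{b_1}$ types with $r=1$ and $N=g$. Lemma \ref{LrN} now gives (c). \qed

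\begin{Corollary}
Let $M$, $M'$ be simply connected four-manifolds and let $n,n'\geq6$. Then $\OT(P)\cong\OT(P')$ if and only if $n=n'$ and there is a homeomorphism $M\to M'$ under which $P'$ pulls back to $P$.
\end{Corollary}
\Proof Given (b), orient $M'$ so that $\varepsilon=1$. By Freedman's theorem \cite{Fr}, closed simply connected smooth four-manifolds with isomorphic intersection forms are related by an orientation-preserving homeomorphism. Bundles with group $\SU n$ over them are classified by $c$. Conversely, a homeomorphism as in the statement yields (a)--(c). \qed

\noindent{\it Remarks:}

1. The bound $n\geq6$ is optimal in both statements. By Subsection \ref{SSsph}, the bundles over $\Sph^4$ with instanton numbers $1$ and $3$ have isomorphic Hasse diagrams for $2\leq n\leq5$.

2. Two questions are not settled here. We have not determined the optimal bound in Theorem \ref{Trec} for odd dimensions. For $d\geq5$ and $b_1>0$, we do not know how much of the determinant data in (\ref{Gd}) can be recovered from the ordering.

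\end{document}
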